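\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[DIV=13]{typearea}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
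\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title[Uniform Airy approximation for PushTASEP]{Uniform Airy approximation for PushTASEP with arbitrary speeds and arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the PushTASEP whose jump rates depend on the site in an arbitrary way. For the step initial configuration we prove that the joint distribution function of the normalized heights at $p$ points of a down-right path differs from that of the Airy$_2$ process by at most $C\log(p+1)/D^{c}$. Here $D$ is the smallest fluctuation scale at these points, and $C,c$ are absolute constants. The points may be arbitrarily close or far apart, and the logarithm cannot be dropped. We deduce that, for every initial configuration, the law of the height at a point is approximated by an explicit variational formula involving a single Airy$_2$ process. Nothing is assumed about the rates or the initial configuration.
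\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}

The PushTASEP, or long-range TASEP, goes back to Spitzer \cite{Spitzer}. In homogeneous space it is a well understood member of the Kardar--Parisi--Zhang class. Its fluctuations from the step initial configuration \cite{BF} are governed by the Airy$_2$ process of \cite{PS}, \cite{Joh}, and there are exact formulas for general initial data \cite{NQR}.

For homogeneous models of this kind, the one-point limit law from general initial data is given by a variational problem for the Airy$_2$ process. Corwin, Liu, and Wang \cite{CLW} proved this for discrete time TASEP. The formula is now part of the theory of the KPZ fixed point \cite{MQR} and of the directed landscape \cite{DV}. These limit theorems describe a window of width $t^{2/3}$ around one characteristic. They assume that the rescaled initial data converge in this window and satisfy a growth condition which keeps the optimizer there. Shocks, where two distant windows compete, were treated by separate arguments \cite{FN}.

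Less is known when the jump rate depends on the site. Petrov \cite{Pet} matched this PushTASEP, started from the step configuration, with a Schur process. He deduced GUE Tracy--Widom fluctuations at a single point, for speeds sampled from a piecewise $C^1$ macroscopic profile bounded away from zero and infinity \cite[Theorem 1.14]{Pet}. He also asked whether less regular speeds can lead to other behavior. Assiotis \cite{Ass1}, \cite{Ass2} found determinantal structures for a wider family of dynamics in inhomogeneous space, including general initial configurations. Tracy--Widom limits for related models with many parameters appear in \cite{GTW}, \cite{HHN}.

\medskip

The goal of this paper is to remove both hypotheses of Petrov's fluctuation theorem, the one on the speeds and the one on the initial configuration. We first show that the Airy$_2$ process approximates the height function of the step process along a whole down-right path, and not only in one window (Theorem \ref{thm:step}). The error does not depend on the speeds except through the fluctuation scale, and it is logarithmic in the number of points. In form the estimate resembles the high-dimensional central limit theorem for rectangles of Chernozhukov, Chetverikov, and Kato \cite{CCK}. Because so many points are allowed, no localization of the optimizer is needed, and we obtain one variational formula valid for all initial configurations (Theorem \ref{thm:general}). To our knowledge, both statements are new even when all speeds are equal.

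\subsection{The model}

Let $\xi_1,\xi_2,\ldots$ be arbitrary positive numbers, called \emph{speeds}. Each site $a\in\mathbb{Z}_{\ge1}$ holds at most one particle and carries an independent Poisson clock of rate $\xi_a$. When the clock of an occupied site rings, this site is emptied, and the first empty site to its right, if there is one, is filled. The restrictions of the dynamics to $\{1,\ldots,N\}$ are consistent finite Markov chains, so the process is well defined. The \emph{height function} $h(t,N)$ is the number of particles in $\{1,\ldots,N\}$ at time $t$. The \emph{step initial configuration} is $h(0,N)=N$.

For $t>0$ and $N\ge0$ consider the concave function
\begin{equation*}
	\Psi(z)=\sum_{a=1}^N\frac{z}{z+\xi_a}-tz,\qquad z\ge0.
\end{equation*}
Let $\zeta=\zeta(t,N)$ be its maximizer, and set
\begin{equation}\label{eq:params}
	\rho_a=\frac{\zeta}{\zeta+\xi_a},\qquad
	\hh=\Psi(\zeta)=\sum_{a=1}^N\rho_a^2,\qquad
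	\dd=\Bigl(\sum_{a=1}^N\rho_a^2(1-\rho_a)\Bigr)^{1/3}.
\end{equation}
The two expressions for $\hh$ agree because $t\zeta=\sum_a\rho_a(1-\rho_a)$. We say that $(t,N)$ is in the \emph{bulk} if $t<\sum_{a\le N}\xi_a^{-1}$. In the bulk $\zeta,\hh,\dd$ are positive, and outside it they vanish. One may think of $\zeta$ as the current and of $\rho_a$ as the density along the characteristic through $(t,N)$.

\subsection{Fluctuations from the step configuration}

\begin{definition}
	A \emph{down-right path} is a finite sequence of distinct bulk points $(t_i,N_i)$ with $t_1\ge t_2\ge\ldots$ and $N_1\le N_2\le\ldots$ (this is the reverse of the order used in \cite{Pet}). We write $\Psi_i,\zeta_i,\hh_i,\dd_i$ for the quantities attached to $(t_i,N_i)$. The $\zeta_i$ increase strictly. The \emph{Airy times} of the path are
	\begin{equation}\label{eq:times}
		u_1=0,\qquad u_{i+1}=u_i+\dd_i\log(\zeta_{i+1}/\zeta_i).
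	\end{equation}
\end{definition}

Let $\cA$ be the stationary Airy$_2$ process. Its one-point distribution function is $F_{GUE}$.

\begin{theorem}\label{thm:step}
	There are absolute constants $C,c>0$ with the following property. Take any speeds, any down-right path, and any set $I$ of $p\ge1$ indices of this path. Start the PushTASEP from the step configuration, and put
	\begin{equation*}
		Y_i=\frac{\hh_i-h(t_i,N_i)}{\dd_i},\qquad D=\min_{i\in I}\dd_i.
	\end{equation*}
	Then
	\begin{equation}\label{eq:main}
		\sup_{r\in\RR^I}\Bigl|\PP\bigl(Y_i\le r_i\ \text{for all }i\in I\bigr)-\PP\bigl(\cA(u_i)\le r_i\ \text{for all }i\in I\bigr)\Bigr|\le\frac{C\log(p+1)}{D^{c}}.
	\end{equation}
\end{theorem}

\begin{remark}
	In the macroscopic scaling of \cite{Pet}, our $\hh$ and $\dd$ are the sums denoted there by $\hh_L$ and $L^{1/3}\dd_L$. Thus the case $p=1$ contains \cite[Theorem 1.14]{Pet}. It also shows that irregular or unbounded speeds give no other limit law as long as $\dd\to\infty$. If $\dd$ stays bounded, then $h-\hh$ is tight by Lemma \ref{lem:small}.
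\end{remark}

\begin{remark}
	The approximation holds for a number of points that is exponential in a power of $D$. Up to the value of this power, that is the true range. In Appendix \ref{app} we give an example with $\xi_a\equiv1$ and $\log p\sim D^7$ in which the left-hand side of \eqref{eq:main} tends to $1$. We do not determine the best exponent $c$. Our proof gives a small one, while $c\le1$ is forced because $Y_i$ lives on a lattice of mesh $1/\dd_i$.
\end{remark}

\subsection{Fluctuations from an arbitrary configuration}

Fix $t>0$ and $N\ge1$. For $0\le y\le N$ let $\Psi_y,\zeta_y,\hh_y,\dd_y$ be defined as above from the time $t$ and the speeds $\xi_{y+1},\ldots,\xi_N$. Put
\begin{equation}\label{eq:hhat}
	u_y=\sum_{x>y\colon\zeta_x>0}\dd_x\log\frac{\zeta_{x-1}}{\zeta_x},\qquad
	\widehat h(t,N)=\min_{0\le y\le N}\bigl\{h(0,y)+\hh_y-\dd_y\,\cA(u_y)\bigr\}.
\end{equation}

\begin{theorem}\label{thm:general}
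	There are absolute constants $C,c>0$ such that for all speeds, all initial configurations, and all $t>0$, $N\ge1$, $r\in\RR$, $R\ge1$, the variables $h=h(t,N)$ and $\widehat h=\widehat h(t,N)$ satisfy
	\begin{equation}\label{eq:levy}
		\PP(\widehat h\ge r+R)-\frac{C\log(N+1)}{R^c}\le\PP(h\ge r)\le\PP(\widehat h\ge r-R)+\frac{C\log(N+1)}{R^c}.
	\end{equation}
	Moreover,
	\begin{equation}\label{eq:kolm}
		\sup_{r}\bigl|\PP(h\ge r)-\PP(\widehat h\ge r)\bigr|\le C\log(N+1)\,\max_k\PP(h=k)^{c/2}.
	\end{equation}
	The initial configuration may be random if it is independent of the clocks and of $\cA$.
\end{theorem}

In particular, on every scale much larger than $(\log N)^{1/c}$ the variables $h$ and $\widehat h$ have the same limit laws, however the time, the speeds, and the initial data vary with $N$. Finding these laws is therefore a question about $\cA$ alone. As an illustration, here is the inhomogeneous counterpart of the formula of \cite{CLW}.

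\begin{corollary}\label{cor}
	Let $N\to\infty$, and let the speeds, which may depend on $N$, lie in a fixed compact subset of $(0,\infty)$. Fix $\alpha>0$ and put $\varrho_a=\alpha/(\alpha+\xi_a)$. Take integers $y_0$ such that $y_0/N$ has a limit in $(0,1)$, and set
	\begin{equation*}
		t=\sum_{y_0<a\le N}\frac{\xi_a}{(\alpha+\xi_a)^2},\qquad\dd=\dd_{y_0},\qquad
		x_y=\frac1{2\dd^2}\Bigl(\sum_{a\le y}-\sum_{a\le y_0}\Bigr)\varrho_a(1-\varrho_a).
	\end{equation*}
	Suppose that, uniformly in $0\le y\le N$,
	\begin{equation*}
		h(0,y)=b_N+\sum_{a\le y}\varrho_a-\dd f(x_y)+o\bigl(\dd(1+|x_y|)\bigr),
	\end{equation*}
	where $b_N\in\RR$ and $f$ is continuous with $\sup_x f(x)/(1+|x|)<\infty$. Then
	\begin{equation*}
		\frac{b_N+\sum_{a\le N}\varrho_a-\alpha t-h(t,N)}{\dd}\ \longrightarrow\ \sup_{x\in\RR}\bigl\{f(x)+\cA(x)-x^2\bigr\}\qquad\text{in law}.
	\end{equation*}
\end{corollary}

For the constant current configuration $h(0,y)=\lfloor\sum_{a\le y}\varrho_a\rfloor$ we have $f=0$, and the limiting distribution function is $F_{GOE}(2^{2/3}r)$ by \cite{Joh}, \cite{CQR}.

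\begin{remark}
	Theorem \ref{thm:general} also applies when no bounded number of windows is enough. Since $0\le\hh_{y-1}-\hh_y\le1$, the formula $h(0,y)=\lfloor\hh_0-\hh_y\rfloor$ defines an initial configuration. Its characteristics focus at $(t,N)$, and $\widehat h=\hh_0-\max_y\dd_y\cA(u_y)+O(1)$ is governed by the extremes of $\cA$ over a long interval (see \cite{BB} for such extremes).
\end{remark}

\subsection{Outline}

In Section \ref{sec:lpp} we compare the PushTASEP with its stationary versions. This allows us to keep only points whose Airy times are not too close. In Section \ref{sec:kernel} we approximate the correlation kernel by the extended Airy kernel at all distances. The usual continuity bound for Fredholm determinants is exponential in the norm of the kernel and is too weak for us. It is replaced by the main estimate of Section \ref{sec:airy}, a bound on the resolvent of the extended Airy kernel that does not depend on the number of times. The proofs are completed in Section \ref{sec:proofs}, and Appendix \ref{app} contains the example mentioned above.

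\section{Last passage percolation and stationary PushTASEP}\label{sec:lpp}

\subsection{Conventions}

The letters $C,c$ denote positive absolute constants that may change from line to line. In the proof of Theorem \ref{thm:step} we put
\begin{equation*}
	\Lambda=D^{\varepsilon},\qquad\delta=\Lambda^{-6},
\end{equation*}
where the absolute constant $\varepsilon\in(0,10^{-3}]$ will be chosen in Section \ref{sub:det}. The exponent in a bound $\Lambda^{O(1)}$ never depends on $\varepsilon$. We prove \eqref{eq:main} with $c=\varepsilon$. So we may assume that $D$ is large and that $\log(p+1)\le\Lambda$, and it suffices to bound the left-hand side by $C/\Lambda$.

A probability is called \emph{negligible} if it is $O(e^{-c\Lambda^{3/2}})$. A sum of $O(p)$ negligible terms is negligible. We use the standard tail bound $\PP(|\cA(0)|>x)\le Ce^{-cx^{3/2}}$ without comment.

\subsection{Scaling parameters along a path}

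For indices $i<j$ put $\theta=\log(\zeta_j/\zeta_i)$ and
\begin{equation}\label{eq:psi}
	\psi(z)=\Psi_j(z)-\Psi_i(z),\qquad s(z)=z\psi'(z)=(t_i-t_j)z+\sum_{N_i<a\le N_j}\frac{z\xi_a}{(z+\xi_a)^2}.
\end{equation}

\begin{lemma}\label{lem:geom}
	We have
	\begin{equation*}
		s(z)=2\dd_i^3\theta\,e^{O(\theta+|\log(z/\zeta_i)|)},\qquad e^{-\theta}\le(\dd_j/\dd_i)^3\le e^{4\theta},\qquad u_j-u_i=\dd_i\theta\,e^{O(\theta)}.
	\end{equation*}
	If $\theta\ge1$, then $u_j-u_i\ge c\,\dd_i$.
\end{lemma}
\begin{proof}
	On $[\zeta_i,\zeta_j]$ the function $|\Psi_i''(z)|=2\sum_{a\le N_i}\xi_a(z+\xi_a)^{-3}$ lies between $e^{-3\theta}$ and $1$ times its value $2\dd_i^3/\zeta_i^2$ at $\zeta_i$. Hence $s(\zeta_j)=-\zeta_j\Psi_i'(\zeta_j)$ lies between $e^{-3\theta}$ and $1$ times $2\dd_i^3e^\theta(e^\theta-1)$. Since $|zs'(z)|\le s(z)$, the first claim follows.

	In the sum defining $\dd_j^3$, the sites $a\le N_i$ contribute between $e^{-\theta}\dd_i^3$ and $e^{2\theta}\dd_i^3$. The other sites contribute at most $s(\zeta_j)$. As $3e^{2\theta}-2e^\theta\le e^{4\theta}$, we get the second claim. Inserting it into \eqref{eq:times} gives the third. For the last claim keep only the increments $u_{k+1}-u_k$ with $i\le k<j$ and $\zeta_k<e\zeta_i$.
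\end{proof}

For a bulk point $(t,N)$ define
\begin{equation*}
	F(z)=e^{-tz}\prod_{a=1}^N(z+\xi_a),\qquad S(v)=\log\frac{F(\zeta e^v)}{F(\zeta)}-\hh v.
\end{equation*}
Using $t\zeta=\sum_a\rho_a(1-\rho_a)$ and \eqref{eq:params}, we find
\begin{equation*}
	S'(v)=-\sum_{a=1}^N\rho_a^2(1-\rho_a)\frac{(e^v-1)^2}{1+\rho_a(e^v-1)}.
\end{equation*}
Therefore, for complex $|v|\le\frac12$,
\begin{equation}\label{eq:S}
	S(v)=-\tfrac13\dd^3v^3+O(\dd^3|v|^4)
\end{equation}
with an absolute implied constant. This is why no condition on the speeds is needed.

\subsection{Last passage representation}

For $t'\le t$ and $n'\le n$ let
\begin{equation*}
	G(t',n';t,n)=\max_{t'\le\tau_{n'+1}\le\ldots\le\tau_n\le t}\#\{a\colon n'<a\le n,\ \text{the clock at $a$ rings at time $\tau_a$}\}.
\end{equation*}
We view $(\tau_a)$ as an up-right path from $(t',n')$ to $(t,n)$ which steps from level $a-1$ to level $a$ at time $\tau_a$.

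Let us also inject particles at the jump times of an independent Poisson process $J$. An injected particle fills the leftmost empty site. Let $W(t,n)$ be $J(t)$ plus the number of empty sites in $\{1,\ldots,n\}$ at time $t$, and let $B(n)=W(0,n)$. Almost surely $W=\max(W_B,W_J)$, where
\begin{equation}\label{eq:lpp}
	W_B(t,n)=\max_{0\le y\le n}\{B(y)+G(0,y;t,n)\},\qquad W_J(t,n)=\max_{0\le\tau\le t}\{J(\tau)+G(\tau,0;t,n)\}.
\end{equation}
Indeed, the two sides agree at time $0$ and obey the same update rules. A ring at $a$ replaces $W(n)$ by $\max(W(n),W(a-1)+1)$ for all $n\ge a$, and an injection replaces $W(n)$ by $\max(W(n),J)$. Taking $J\equiv0$ we get
\begin{equation}\label{eq:variational}
	h(t,N)=\min_{0\le y\le N}\{h(0,y)+N-y-G(0,y;t,N)\}.
\end{equation}
For the step configuration, $h(t,N)=N-G(t,N)$ with $G(t,N):=G(0,0;t,N)$. This is the familiar description of the holes as a discrete Hammersley process, cf.\ \cite{FM}.

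\subsection{Stationary processes}

Write $W^{\alpha,\beta}$ for $W$ when the sites are initially occupied independently with probabilities $\alpha/(\alpha+\xi_a)$ and $J$ has rate $\beta$. We use the same clocks for all $\alpha,\beta$, and couple the boundary data so that $B$ decreases in $\alpha$ and $J$ increases in $\beta$.

If $\alpha=\beta$, the product measure is preserved, and the particles leaving $\{1,\ldots,n\}$, which are counted by $W(t,n)-W(0,n)$, form a Poisson process of rate $\alpha$. This is Burke's argument. A single site fed at rate $\alpha$ fills at rate $\alpha$, empties at rate $\xi_a$, and while full passes particles on at rate $\alpha$. This chain is reversible, and time reversal exchanges arrivals and departures. So the departures before time $t$ form a Poisson process independent of the state at time $t$. One then proceeds site by site.

The next lemma adapts an identity of Rains \cite{Rains} and its use by Emrah, Janjigian, and Sepp\"al\"ainen \cite{EJS}.

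\begin{lemma}\label{lem:exit}
	There is an absolute $v_0>0$ such that the following holds at every bulk point $(t,N)$ and for all $0<v\le v_0$. For the step configuration,
	\begin{equation}\label{eq:mgf}
		\EE\,e^{v(\hh-h(t,N))}\le e^{\dd^3v^3}.
	\end{equation}
	If $\alpha=\beta=\zeta e^{2v}$, then $\PP(W_B\ge W_J)\le e^{-\dd^3v^3/2}$. If $\alpha=\beta=\zeta e^{-2v}$, then $\PP(W_J\ge W_B)\le e^{-\dd^3v^3/2}$.
\end{lemma}
\begin{proof}
	On $[0,t]$, the law of $J$ with rate $\beta$ has density $(\beta/\alpha)^{J(t)}e^{(\alpha-\beta)t}$ with respect to the law with rate $\alpha$. By stationarity,
	\begin{equation*}
		\EE\,(\alpha/\beta)^{W^{\alpha,\beta}-N}=e^{(\alpha-\beta)t}\,\EE\,(\alpha/\beta)^{W^{\alpha,\alpha}-J(t)-N}=F(\beta)/F(\alpha).
	\end{equation*}
	With $Z^{v,v'}=W^{\zeta e^v,\zeta e^{v'}}-N+\hh$ this reads $\EE\,e^{(v-v')Z^{v,v'}}=e^{S(v')-S(v)}$. Since $\hh-h\le Z^{v,0}$, we obtain \eqref{eq:mgf} from \eqref{eq:S}.

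	If $W_B\ge W_J$ for $\alpha=\beta=\zeta e^{2v}$, then $Z^{v,2v}=Z^{v,0}$ by monotonicity. By the Cauchy--Schwarz inequality this has probability at most
	\begin{equation*}
		\bigl(\EE\,e^{vZ^{v,0}}\,\EE\,e^{-vZ^{v,2v}}\bigr)^{1/2}=e^{S(2v)/2-S(v)}=e^{-\dd^3v^3(1+O(v))}.
	\end{equation*}
	In the other case $Z^{-2v,-v}=Z^{0,-v}$, and the bound is $e^{S(-v)-S(-2v)/2}=e^{-\dd^3v^3(1+O(v))}$.
\end{proof}

Taking $v=\sqrt\Lambda/(2\dd_i)$ in \eqref{eq:mgf} gives
\begin{equation}\label{eq:tail}
	\PP(Y_i>\Lambda)\le e^{-\frac38\Lambda^{3/2}},\qquad i\in I.
\end{equation}

\subsection{Increments of the height function}

We use the comparison method of Cator and Pimentel \cite{CP}.

\begin{lemma}\label{lem:modulus}
	Let $i<j$ be in $I$ with $u_j-u_i\le\delta$. Outside an event of negligible probability, either $Y_i,Y_j<-\Lambda$, or $|Y_i-Y_j|\le C\Lambda^{-2}$.
\end{lemma}
\begin{proof}
	Put $P=(t_i,N_i)$ and $P'=(t_j,N_j)$. A path from $(0,y)$ to $P$ meets every path from $(0,0)$ to $P'$. Exchanging the two paths at a meeting point shows that
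	\begin{equation*}
		W(P)=W_B(P)\quad\Longrightarrow\quad G(P')-G(P)\le W(P')-W(P).
	\end{equation*}
	Likewise, a path from $(\tau,0)$ to $P'$ meets every path from $(0,0)$ to $P$, so $W(P')=W_J(P')$ implies the reverse inequality. By Lemma \ref{lem:exit}, outside a negligible event the first inequality holds for $\alpha=\beta=\alpha_-:=\zeta_ie^{-2\Lambda/\dd_i}$, and the second for $\alpha=\beta=\alpha_+:=\zeta_je^{2\Lambda/\dd_j}$.

	For $\alpha=\beta$, the variable $N_j-N_i-(W(P')-W(P))$ is a sum of two terms. One is the number of particles in $(N_i,N_j]$ at time $t_j$, a sum of independent Bernoulli variables. The other is the number of particles leaving $\{1,\ldots,N_i\}$ during $(t_j,t_i]$, a Poisson variable. Their means add up to $\psi(\alpha)$ and their variances add up to $s(\alpha)$, see \eqref{eq:psi}.

	By Lemma \ref{lem:geom}, $\theta\le C\delta/\dd_i$ and $s\le C\dd_i^2\delta$ on $[\alpha_-,\alpha_+]$. By Bernstein's inequality, each term is within $\dd_i\Lambda\sqrt\delta$ of its mean outside a negligible event. Since $\hh=\max\Psi$, we have $\psi(\zeta_i)\le\hh_j-\hh_i\le\psi(\zeta_j)$, and so $|\psi(\alpha_\pm)-(\hh_j-\hh_i)|\le C\dd_i\delta\Lambda$. Altogether,
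	\begin{equation*}
		|\dd_jY_j-\dd_iY_i|\le C\dd_i\Lambda\sqrt\delta=C\dd_i\Lambda^{-2}.
	\end{equation*}
	By \eqref{eq:tail} we may assume that $Y_i,Y_j\le\Lambda$. Unless both are below $-\Lambda$, one of them is at most $\Lambda$ in absolute value. The claim follows because $\dd_j/\dd_i=1+O(\delta/D)$.
\end{proof}

\section{Asymptotic analysis of the kernel}\label{sec:kernel}

\subsection{The rescaled kernel}

By \cite[Theorem 1.6 and Section 2.4]{Pet}, which rest on \cite{OR}, the heights $h(t_i,N_i)$ of the step process are jointly distributed as the leftmost points on the levels $\{i\}\times\mathbb{Z}$ of a determinantal point process with kernel
\begin{equation}\label{eq:K}
	K(i,k;j,l)=\one_{i=j}\one_{k=l}+\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{F_i(z)}{F_j(w)}\,\frac{w^l}{z^{k+1}}\,\frac{dz\,dw}{w-z}.
\end{equation}
The contours are positively oriented circles centered at $0$, the $w$ circle encloses $-\xi_1,\ldots,-\xi_{N_j}$, and $|z|>|w|$ exactly when $i\ge j$. (Compared with \cite{Pet}, we have shifted level $i$ by $N_i$, changed the signs of $z,w$, and conjugated by signs. Only finitely many speeds enter, so the boundedness assumed there is no restriction.)

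Replace each point $k$ on level $i$ by $(\hh_i-k-U)/\dd_i$, with independent $U$ uniform on $[0,1)$. The largest point $\widetilde Y_i$ on level $i$ then satisfies $0\le Y_i-\widetilde Y_i\le1/\dd_i$. The new process is determinantal with respect to Lebesgue measure. To write its kernel, put $k=\lfloor\hh_i-\dd_ix\rfloor$, $l=\lfloor\hh_j-\dd_jy\rfloor$, $\bar\dd=\sqrt{\dd_i\dd_j}$, and
\begin{equation*}
	f(z)=\frac{F_i(z)z^{-k}}{F_i(\zeta_i)\zeta_i^{-k}},\qquad g(w)=\frac{F_j(\zeta_j)\zeta_j^{-l}}{F_j(w)w^{-l}}.
\end{equation*}
Shrinking the $z$ circle in \eqref{eq:K} and conjugating, we arrive at the kernel
\begin{equation}\label{eq:Kscaled}
	\sK_{ij}(x,y)=\frac{\bar\dd}{(2\pi\ii)^2}\oint\!\!\oint_{|z|<|w|}f(z)g(w)\frac{w}{w-z}\,\frac{dz}z\frac{dw}w-\one_{i>j}\frac{\bar\dd}{2\pi\ii}\oint f(z)g(z)\frac{dz}z.
\end{equation}

From now on $i,j\in I$ and $x,y\in[-\log\Lambda,\Lambda]$. Since $N_j-\hh_j\ge\dd_j^3$, we have $l<N_j$. So the integrand is $O(|w|^{-2})$ in every left half-plane, and the $w$ circle can be opened into an upward vertical line to the right of the $z$ circle.

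\subsection{Extended Airy kernel}

With $\Delta=u_j-u_i$, the extended Airy kernel is
\begin{equation}\label{eq:A}
	\sA_{ij}(x,y)=\int_\RR e^{-\lambda\Delta}(\one_{\lambda>0}-\one_{i>j})\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda.
\end{equation}
The $\cA(u_i)$ are the largest points on the levels of the determinantal process with this kernel \cite{PS}, \cite{Joh}. Put $e_x(\mu)=e^{\mu^3/3-\mu x}$, so that $\Ai(x)=\frac1{2\pi\ii}\int_{\Re\mu=\kappa}e_x(\mu)\,d\mu$ for $\kappa>0$. Integrating over $\lambda$ and moving the contours gives, for $\kappa,\kappa'>0$ with $\Delta+\kappa+\kappa'\ne0$,
\begin{equation}\label{eq:Acontour}
	\sA_{ij}(x,y)=\frac1{(2\pi\ii)^2}\iint\limits_{\substack{\Re\mu=\kappa\\\Re\nu=\kappa'}}\frac{e_x(\mu)e_y(\nu)}{\Delta+\mu+\nu}\,d\mu\,d\nu-\frac{\one_{\Delta<0<\Delta+\kappa+\kappa'}}{2\pi\ii}\int_{\ii\RR}e_x(\mu)e_y(-\Delta-\mu)\,d\mu.
\end{equation}
Define
\begin{equation*}
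	\kappa(x)=\sqrt{\max(x,1)},\qquad\omega(x)=e_x(\kappa(x)).
\end{equation*}
Since $|e_x(\kappa+\ii\sigma)|=e_x(\kappa)e^{-\kappa\sigma^2}$, we have
\begin{equation}\label{eq:Abounds}
	|\Ai(x+\lambda)|\le C\omega(x)e^{-\lambda}\quad(\lambda\ge-1/\Lambda),\qquad|\sA_{ij}(x,y)|\le\frac{C\omega(x)\omega(y)}{|\Delta|}\quad(|\Delta|\ge\Lambda).
\end{equation}

\subsection{Estimates on the contours}

For $\kappa,\kappa'\in[1,\sqrt\Lambda]$ we use the circle and the line
\begin{equation}\label{eq:contours}
	z=\zeta_ie^{-(\kappa+\ii\sigma)/\dd_i},\quad|\sigma|\le\pi\dd_i;\qquad w=\zeta_je^{\kappa'/\dd_j}(1+\ii\sigma'/\dd_j),\quad\sigma'\in\RR.
\end{equation}

\begin{lemma}\label{lem:descent}
	On these contours,
	\begin{equation*}
		|f(z)|\le Ce_x(\kappa)e^{-c\sigma^2},\qquad|g(w)|\le Ce_y(\kappa')\Bigl(\frac{\Re w}{|w|}\Bigr)^{\dd_j^2/2}\le Ce_y(\kappa')\Bigl(1+\frac{\sigma'^2}{D^2}\Bigr)^{-D^2/4}.
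	\end{equation*}
	Moreover, for complex $|\mu|,|\nu|\le2D^{1/20}$,
	\begin{equation}\label{eq:taylor}
		f(\zeta_ie^{-\mu/\dd_i})=e_x(\mu)\bigl(1+O(D^{-4/5})\bigr),\qquad g(\zeta_je^{\nu/\dd_j})=e_y(\nu)\bigl(1+O(D^{-4/5})\bigr).
	\end{equation}
\end{lemma}
\begin{proof}
	Formula \eqref{eq:taylor} follows from \eqref{eq:S}, and gives the bounds at $\sigma=\sigma'=0$. We now drop the indices $i,j$. For $q=e^{-\kappa/\dd}$ we have $|1-\rho+\rho qe^{\ii\varphi}|\le1-\rho(1-q)$. Hence
	\begin{equation*}
		\frac{\partial\log|F(\zeta qe^{\ii\varphi})|}{\partial\cos\varphi}=q\sum_a\rho_a(1-\rho_a)\bigl(|1-\rho_a+\rho_aqe^{\ii\varphi}|^{-2}-1\bigr)\ge q(1-q)\dd^3\ge c\,\dd^2.
	\end{equation*}
	This proves the bound on $f$.

	For $q=e^{\kappa'/\dd}$ and $w=\zeta(q+\ii\tau)$ we have $|1-\rho+\rho(q+\ii\tau)|\le\bigl(1-(1-\rho)(1-q^{-1})\bigr)|q+\ii\tau|$. Hence
	\begin{equation*}
		2\,\frac{\partial\log|F(w)w^{-\hh}|}{\partial(\tau^2)}=\sum_a\Bigl(\frac{\rho_a^2}{|1-\rho_a+\rho_a(q+\ii\tau)|^2}-\frac{\rho_a^2}{q^2+\tau^2}\Bigr)\ge\frac{(1-q^{-1})\dd^3}{q^2+\tau^2}.
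	\end{equation*}
	So $|g(w)|/g(\Re w)$ is at most $\Re w/|w|$ raised to the power $(1-q^{-1})\dd^3+\hh-l$. This power is at least $\dd^2/2$ because $l-\hh\le\dd\log\Lambda$. Finally, $(1+\sigma'^2/\dd^2)^{\dd^2}$ increases with $\dd$.
\end{proof}

\subsection{Approximation at all distances}

\begin{proposition}\label{prop:kernel}
	For $i,j\in I$ and $x,y\in[-\log\Lambda,\Lambda]$,
	\begin{equation*}
		|\sK_{ij}(x,y)-\sA_{ij}(x,y)|\le
		\begin{cases}
			CD^{-1/10}\omega(x)\omega(y),&\text{if }i\le j\text{ or }u_i-u_j>D^{1/10},\\
			CD^{-1/2},&\text{if }\delta\le u_i-u_j\le D^{1/10}.
		\end{cases}
	\end{equation*}
\end{proposition}
\begin{proof}
	\emph{Choice of contours.} In the first case of the statement take $\kappa=\kappa(x)$ and $\kappa'=\kappa(y)$. In the second take $\kappa=\kappa'=1$ if $\Delta\le-3$, and $\kappa=\kappa'=2$ if $\Delta>-3$. Put $\Omega=e_x(\kappa)e_y(\kappa')$. Thus $\Omega=\omega(x)\omega(y)$ in the first case and $\Omega\le C\Lambda^4$ in the second. Let $\theta=\log(\zeta_j/\zeta_i)$, now of either sign, and
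	\begin{equation*}
		\gamma=\log\frac{\Re w}{|z|}=\theta+\frac\kappa{\dd_i}+\frac{\kappa'}{\dd_j}.
	\end{equation*}
	Lemma \ref{lem:geom} gives the following.
	\begin{itemize}
		\item If $|\Delta|>D^{1/10}$, then $\min(\dd_i,\dd_j)|\theta|\ge cD^{1/10}$, and so $\gamma=\theta(1+o(1))$.
		\item If $|\Delta|\le D^{1/10}$, then $\theta$ and $\dd_j/\dd_i-1$ are $O(D^{-9/10})$, and $\bar\dd\theta=\Delta+O(D^{-4/5})$. So $\bar\dd\gamma=\Delta+\kappa+\kappa'+o(1)$, and $|\Delta+\kappa+\kappa'|\ge1$ by our choice.
	\end{itemize}
	In particular, if $\gamma<0$, then $i>j$, $|\gamma|\ge|\theta|/4$, and $\dd_j|\theta|\ge1$.

	\emph{Crossing contours.} If $\gamma>0$, the contours in \eqref{eq:Kscaled} can be moved to \eqref{eq:contours} with no residue. Suppose that $\gamma<0$. Start with a small $z$ circle and the line \eqref{eq:contours}, and enlarge the circle. The residues at $z=w$ add $\frac{\bar\dd}{2\pi\ii}\int fg\,\frac{dw}w$, taken along the chord which the circle cuts from the line. This cancels the part of the single integral in \eqref{eq:Kscaled} over the arc to the right of the chord. Since
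	\begin{equation}\label{eq:ratio}
		\frac{F_i(z)}{F_j(z)}=e^{(t_j-t_i)z}\prod_{N_j<a\le N_i}(z+\xi_a),
	\end{equation}
	the modulus $|fg|$ decreases in $|\arg z|$ along the circle. On the remaining arc it is therefore largest at the endpoints, where it is at most $C\Omega e^{-\dd_j^2|\gamma|/2}$ by Lemma \ref{lem:descent}.

	Next consider the part of the double integral where $\tau:=\log(|w|/\Re w)>|\gamma|/2$. There
	\begin{equation*}
		\Bigl|\frac{dw}w\Bigr|=\frac{d\tau}{\sqrt{1-e^{-2\tau}}}\le C(1+|\gamma|^{-1/2})\,d\tau,\qquad\oint\Bigl|\frac w{w-z}\Bigr|\Bigl|\frac{dz}z\Bigr|\le C\bigl(1+|\tau+\gamma|^{-1/2}\bigr),
	\end{equation*}
	and $|f(z)g(w)|\le C\Omega e^{-\dd_j^2\tau/2}$. Using $\bar\dd\le\dd_je^{|\theta|}$, we see that this part and the remaining arc together contribute at most
	\begin{equation*}
		C\Omega\,\bar\dd\,(1+|\gamma|^{-1/2})e^{-\dd_j^2|\gamma|/4}\le C\Omega\,\dd_j^{3/2}e^{|\theta|-\dd_j^2|\theta|/16}\le C\Omega e^{-cD}.
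	\end{equation*}
	We discard them.

	\emph{The double integral.} For either sign of $\gamma$, on what is left of the contours we have $|w/(w-z)|\le1+2/|\gamma|$. Write the integrand, including the prefactor $\bar\dd$, as
	\begin{equation*}
		f(z)\frac{\dd_i\,dz}z\cdot g(w)\frac{\dd_j\,dw}w\cdot\frac{w}{\bar\dd\,(w-z)}.
	\end{equation*}
	If $|\Delta|>D^{1/10}$, the last factor is $O(D^{-1/10})$. Then $|\sK_{ij}|\le CD^{-1/10}\Omega$ by Lemma \ref{lem:descent}, and the same holds for $\sA_{ij}$ by \eqref{eq:Abounds}.

	If $|\Delta|\le D^{1/10}$, the last factor is bounded. By Lemma \ref{lem:descent} we may restrict to $|\sigma|,|\sigma'|\le D^{1/20}$ at a cost $O(\Omega/D)$, and similarly in \eqref{eq:Acontour}. Put $\mu=\kappa+\ii\sigma$ and $\nu=\kappa'+\ii\sigma'$. In this region $\dd_j\log(w/\zeta_j)=\nu+O(D^{-9/10})$, and so
	\begin{equation*}
		\bar\dd\log\frac wz=\Delta+\mu+\nu+O(D^{-4/5}),\qquad\frac w{\bar\dd\,(w-z)}=\frac1{\Delta+\mu+\nu}+O(D^{-4/5}).
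	\end{equation*}
	By \eqref{eq:taylor}, the double integrals in \eqref{eq:Kscaled} and \eqref{eq:Acontour} differ by $O(\Omega D^{-4/5})$.

	\emph{The single integral.} It is still present, in both kernels, only when $-3<\Delta\le-\delta$. Take it over the circle $z=\zeta_ie^{-\ii\sigma/\dd_i}$. From \eqref{eq:ratio} and $|1-\rho+\rho e^{\ii\varphi}|\le e^{-\rho(1-\rho)(1-\cos\varphi)}$ we get
	\begin{equation*}
		|f(z)g(z)|\le g(\zeta_i)\,e^{-s(\zeta_i)(1-\cos(\sigma/\dd_i))}\le C\Lambda^3e^{-c\delta\sigma^2}.
	\end{equation*}
	Here $s$ is the function \eqref{eq:psi} for the pair $j<i$, and we used Lemma \ref{lem:geom} and \eqref{eq:taylor}. The integrand $e_x(\ii\sigma)e_y(-\Delta-\ii\sigma)$ in \eqref{eq:Acontour} obeys the same bound. For $|\sigma|\le D^{1/20}$ we have $\dd_j\log(z/\zeta_j)=-\Delta-\ii\sigma+O(D^{-9/10})$, so the two integrands agree up to a factor $1+O(D^{-4/5})$. The integrals thus differ by $O(\Lambda^3\delta^{-1/2}D^{-4/5})=O(D^{-1/2})$.
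\end{proof}

\section{Estimates for the Airy process}\label{sec:airy}

\subsection{Continuity and anti-concentration}

The process $\cP(u)=\cA(u)-u^2$ is the top line of the parabolic Airy line ensemble. By the Brownian Gibbs property \cite{CH}, given the other lines and the values of $\cP$ outside an interval, $\cP$ is a Brownian bridge with diffusion coefficient $2$ conditioned to stay above the second line. Adding a nonnegative function preserves this constraint. So the Cameron--Martin formula gives, for every compactly supported, continuous, piecewise linear $\varphi\ge0$ and every measurable set of paths $\mathcal E$,
\begin{equation}\label{eq:CM}
	\PP(\cP-\varphi\in\mathcal E)\ge\EE\Bigl[\one_{\cP\in\mathcal E}\exp\Bigl(-\frac12\int\varphi'\,d\cP-\frac14\int\varphi'^2\Bigr)\Bigr].
\end{equation}

\begin{lemma}\label{lem:airyreg}
	\textup{(a)} If $|u-u'|\le\delta$, then $|\cA(u)-\cA(u')|\le C\Lambda^{-2}$ outside a negligible event.

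	\textup{(b)} For any nonempty family of at most $p$ times $u_i$, any $r_i\in\RR$, and $0<\eta\le1/\Lambda$, the probability that $0<\max_i(\cA(u_i)-r_i)\le\eta$ is at most $C\Lambda\eta$ plus a negligible term.
\end{lemma}
\begin{proof}
	(a) Apply \eqref{eq:CM} to the multiples of $\varphi$, with $\mathcal E$ the set of all paths. This gives $\PP(-\int\varphi'd\cP>\Lambda\|\varphi'\|_{L^2})\le e^{-\Lambda^2/4}$. For $0<u\le\delta$ take the tent function with values $0,1,0$ at $-1,0,u$. We obtain, outside a negligible event,
	\begin{equation*}
		\cP(u)-\cP(0)\le u\bigl(\Lambda\sqrt{1+1/u}+\cP(0)-\cP(-1)\bigr)\le C\Lambda\sqrt\delta.
	\end{equation*}
	The claim follows since $\cA$ is stationary and reversible.

	(b) For each integer $n$ such that $[n,n+1)$ contains some $u_i$, let $M_n$ be the maximum of $\cA(u_i)-r_i$ over these $u_i$. Let $O_n$ be the event that $\cA(u_i)-r_i\le\eta$ for all $u_i\notin(n-1,n+2)$. Let $\varphi_n$ be the trapezoid equal to $1$ on $[n,n+1]$ and to $0$ outside $(n-1,n+2)$. The variable
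	\begin{equation*}
		Z_n=\int\varphi_n'\,d\cP=\cA(n)+\cA(n+1)-\cA(n-1)-\cA(n+2)+4
	\end{equation*}
	exceeds $\Lambda$ with negligible probability. So it suffices to bound $\sum_n\PP(\mathcal E_n)$, where $\mathcal E_n=O_n\cap\{0<M_n\le\eta,\ Z_n\le\Lambda\}$.

	For integers $1\le k\le1/(\Lambda\eta)$, inequality \eqref{eq:CM} with $\varphi=k\eta\varphi_n$ gives
	\begin{equation*}
		\PP\bigl(O_n\cap\{k\eta<M_n\le(k+1)\eta\}\bigr)\ge e^{-1}\PP(\mathcal E_n).
	\end{equation*}
	Summing over $k$, we get $\PP(\mathcal E_n)\le C\Lambda\eta\,\PP(O_n\cap\{M_n>\eta\})$. The events $O_n\cap\{M_n>\eta\}$ are disjoint for values of $n$ that differ by at least $2$. So their probabilities add up to at most $2$.
\end{proof}

\subsection{Blocks of the resolvent}

In the rest of this section and in Section \ref{sub:det} we fix a subset of $I$ whose Airy times are at least $\delta$ apart. We relabel it as $1,\ldots,M$, keeping the order, and fix numbers $r_i\ge-\log\Lambda$. We regard $\sA$ and $\sK$ as operators on $\bigoplus_iL^2((r_i,\Lambda])$, where the summand is zero if $r_i\ge\Lambda$. Determinants are given by the Fredholm series. Thus
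\begin{equation*}
	P=\det(\one-\sA)
\end{equation*}
is the probability that the extended Airy point process has no points in these intervals.

The Airy transform is unitary on $L^2(\RR)$. So $(X_i\phi)(x)=\int\Ai(x+\lambda)\phi(\lambda)\,d\lambda$ defines a contraction $X_i\colon L^2(\RR)\to L^2((r_i,\Lambda])$, and
\begin{equation*}
	\sA_{ij}=X_i\,e^{(u_i-u_j)\lambda}(\one_{\lambda>0}-\one_{i>j})\,X_j^*.
\end{equation*}
The next proof uses the transfer matrix form of $P$, which goes back to \cite{PS}; see also \cite{BCR}.

\begin{lemma}\label{lem:blocks}
	If $P>0$, then every block of $(\one-\sA)^{-1}$ has operator norm at most $6/P$.
\end{lemma}
\begin{proof}
	We first work in a finite-dimensional Euclidean space $E$. Let $L$ be a symmetric operator and $\Pi$ an orthogonal projection of rank $n$ commuting with $L$, such that $L\ge0$ on the range of $\Pi$ and $L\le0$ on its kernel. On $E^M$ consider
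	\begin{equation*}
		\Gamma_{ij}=e^{(u_i-u_j)L}(\Pi-\one_{i>j}),\qquad Q=\mathrm{diag}(Q_1,\ldots,Q_M),
	\end{equation*}
	with arbitrary operators $Q_i$. Put $Q_i'=e^{-u_iL}Q_ie^{u_iL}$. Conjugate $\one-Q\Gamma$ by $\mathrm{diag}(e^{u_iL})$, factor out the unitriangular matrix $(\one_{i=j}+Q_i'\one_{i>j})$, and use $\det(\one-ST)=\det(\one-TS)$. This gives
	\begin{equation*}
		\det(\one-Q\Gamma)=\det\bigl(\Pi(\one-Q_M')\cdots(\one-Q_1')\Pi\bigr)_{\operatorname{Ran}\Pi}.
	\end{equation*}
	The two outer exponentials in the product contribute $e^{-(u_M-u_1)\tr L\Pi}$. The inner ones satisfy $\|{\wedge^n}e^{(u_{i+1}-u_i)L}\|=e^{(u_{i+1}-u_i)\tr L\Pi}$. Therefore
	\begin{equation}\label{eq:fock}
		|\det(\one-Q\Gamma)|\le\prod_{i=1}^M\|{\wedge^n}(\one-Q_i)\|.
	\end{equation}

	Now let $0\le Q_k\le\one$ for all $k$, so that the right-hand side is at most $1$, and let $\one-Q\Gamma$ be invertible. Fix $i,j$ and unit vectors $\phi,\chi\in E$. Enlarge $E$ by an orthogonal unit vector $e$ with $Le=0$ and all $Q_ke=0$. Set $\Pi e=e$ if $i\le j$ and $\Pi e=0$ if $i>j$, so that $\Gamma_{ij}e=\pm e$. Then add $\phi e^*$ to $Q_i$ and $e\chi^*$ to $Q_j$. By the Schur complement formula the determinant becomes
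	\begin{equation*}
		\det(\one-Q\Gamma)\Bigl(1\mp\bigl\langle\chi,[\Gamma(\one-Q\Gamma)^{-1}]_{ji}\,\phi\bigr\rangle\Bigr).
	\end{equation*}
	The new operators $\one-Q_k$ have, in total, at most two singular values larger than $1$, and these are at most $2$. By \eqref{eq:fock} the new determinant is at most $4$ in absolute value. Hence
	\begin{equation}\label{eq:five}
		|\det(\one-Q\Gamma)|\cdot\bigl\|[\Gamma(\one-Q\Gamma)^{-1}]_{ji}\bigr\|\le5.
	\end{equation}

	Take for $E$ the functions in $L^2([-m,m])$ that are constant on the cells of the grid $m^{-1}\mathbb{Z}$. Let $L$ multiply by the midpoint of the cell, and let $\Pi=\one_{\lambda>0}$. Let $X=\mathrm{diag}(X_i|_E)$ and $Q=X^*X$. Then
	\begin{equation*}
		\det(\one-X\Gamma X^*)=\det(\one-Q\Gamma),\qquad(\one-X\Gamma X^*)^{-1}=\one+X\Gamma(\one-Q\Gamma)^{-1}X^*.
	\end{equation*}
	The kernel of $X\Gamma X^*$ is a Riemann sum for \eqref{eq:A}, and converges to it uniformly on our bounded intervals as $m\to\infty$. So the determinants and the inverses converge, and \eqref{eq:five} gives the lemma.
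\end{proof}

\subsection{The full resolvent}

We split $\sA=\sB-\sV$, where
\begin{equation*}
	\sV_{ij}=\one_{i>j}\,X_i\,e^{(u_i-u_j)\lambda}\one_{\lambda<-1/\Lambda}\,X_j^*.
\end{equation*}
The kernel $\sB$ involves only $\lambda\ge-1/\Lambda$. So \eqref{eq:Abounds} gives
\begin{equation}\label{eq:B}
	|\sB_{ij}(x,y)|\le\frac{C\omega(x)\omega(y)}{1+|u_i-u_j|}.
\end{equation}
Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and for a block operator $\mathsf T$ put
\begin{equation*}
	\|\mathsf T\|_*=\max\Bigl(\max_i\sum_j\|\mathsf T_{ij}\|_2,\ \max_j\sum_i\|\mathsf T_{ij}\|_2\Bigr).
\end{equation*}
This norm is submultiplicative, and it dominates the operator norm by the Schur test.

\begin{lemma}\label{lem:V}
	Let $\sU=\one-(\one+\sV)^{-1}$. Then $\|\sV\|_*,\|\sU\|_*\le\Lambda^{O(1)}$.
\end{lemma}
\begin{proof}
	Let $T_k$ be multiplication by $e^{(u_{k+1}-u_k)\lambda}\one_{\lambda<-1/\Lambda}$, and let $Q_k=X_k^*X_k$. Summing the finite series $\sU=\sV-\sV^2+\ldots$, we find that $\sU$ is strictly lower triangular with
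	\begin{equation*}
		\sU_{ij}=X_iT_{i-1}(\one-Q_{i-1})T_{i-2}\cdots(\one-Q_{j+1})T_jX_j^*,\qquad i>j.
	\end{equation*}
	The $\one-Q_k$ are contractions, and $\|X_iT_{i-1}^{1/2}\|_2^2\le C\Lambda/\delta$ because $\Ai$ is bounded. So $\|\sU_{ij}\|_2\le C(\Lambda/\delta)^{1/2}e^{-(u_i-u_j)/(2\Lambda)}$, and the same holds for $\sV_{ij}$. It remains to sum over the $\delta$-separated times.
\end{proof}

Put $m_i=\int_{(r_i,\Lambda]}\omega^2$ and $\mathfrak m=\sum_im_i$. Note that $m_i\le C\Lambda^2$.

\begin{proposition}\label{prop:resolvent}
	If $P\ge1/(2\Lambda)$, then $\mathfrak m\le\Lambda^{O(1)}$ and $\|(\one-\sA)^{-1}\|\le\Lambda^{O(1)}$, whatever the number $M$ of times.
\end{proposition}
\begin{proof}
	Some residue class of indices modulo $\lceil\Lambda/\delta\rceil$ carries mass $\mathfrak m'\ge\mathfrak m/\lceil\Lambda/\delta\rceil$. Its times are at least $\Lambda$ apart. Let $\mathcal N$ be the number of points of the extended Airy process in the intervals $(r_i,\Lambda]$ of this class. The function $\sA_{ii}(x,x)$ is positive, decreasing, and asymptotic to $e^{-\frac43x^{3/2}}/(8\pi x)$ at $+\infty$. So it is at least $c\Lambda^{-2}\omega(x)^2$ on $[-\log\Lambda,\Lambda]$, and $\EE\mathcal N\ge c\Lambda^{-2}\mathfrak m'$. The determinantal formula for the variance and \eqref{eq:Abounds} give
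	\begin{equation*}
		\Var\mathcal N\le\EE\mathcal N+C\sum_{i\ne j}\frac{m_im_j}{(u_i-u_j)^2}\le C\mathfrak m',
	\end{equation*}
	where the sum runs over the class. Thus $P\le\PP(\mathcal N=0)\le C\Lambda^4/\mathfrak m'$ by Chebyshev's inequality. This proves the first claim. Together with \eqref{eq:B} and Lemma \ref{lem:V} it also gives $\|\sA\|\le\Lambda^{O(1)}$.

	Call an index \emph{light} if $m_i\le\tau$ and \emph{heavy} otherwise. Use the subscripts $0$ and $1$ for the light and the heavy blocks. By \eqref{eq:B}, $\|\sB_{00}\|_2^2\le C\tau\mathfrak m/\delta$. Lemma \ref{lem:V}, applied to the light indices alone, bounds $(\one+\sV_{00})^{-1}$. So for $\tau=\Lambda^{-C}$ with $C$ large enough, the operator $\sZ=(\one-\sA_{00})^{-1}$ exists and $\|\sZ\|\le\Lambda^{O(1)}$.

	There are at most $\mathfrak m/\tau$ heavy indices. By Lemma \ref{lem:blocks}, the heavy corner $\mathsf R_{11}$ of $(\one-\sA)^{-1}$ has norm at most $6\mathfrak m/(\tau P)\le\Lambda^{O(1)}$. The second claim now follows from the block inversion formula
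	\begin{equation*}
		(\one-\sA)^{-1}=\begin{pmatrix}\sZ&0\\0&0\end{pmatrix}+\begin{pmatrix}\sZ\sA_{01}\\\one\end{pmatrix}\mathsf R_{11}\begin{pmatrix}\sA_{10}\sZ&\one\end{pmatrix}.\qedhere
	\end{equation*}
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Comparison of Fredholm determinants}\label{sub:det}

\begin{proposition}\label{prop:det}
	If $P\ge1/(2\Lambda)$ and $\varepsilon$ is small enough, then
	\begin{equation*}
		|\det(\one-\sK)-\det(\one-\sA)|\le\Lambda^{O(1)}D^{-1/10}\le1/(2\Lambda).
	\end{equation*}
\end{proposition}
\begin{proof}
	We call a quantity \emph{small} if it is at most $\Lambda^{O(1)}D^{-1/10}$. Only finitely many exponents occur below, and we fix $\varepsilon$ so that all small quantities are less than $1/(2\Lambda)$.

	Write $\sK-\sA=\sE'+\sE''$, where $\sE''$ consists of the blocks with $0<u_i-u_j\le D^{1/10}$. Then $\sK=\widetilde\sB-\widetilde\sV$ with $\widetilde\sB=\sB+\sE'$ and the strictly lower triangular $\widetilde\sV=\sV-\sE''$. By Proposition \ref{prop:kernel},
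	\begin{equation*}
		\|\sE''\|_*\le C\Lambda\delta^{-1}D^{-2/5},\qquad|\sE'_{ij}(x,y)|\le CD^{-1/10}\omega(x)\omega(y).
	\end{equation*}
	Let $\widetilde\sU=\one-(\one+\widetilde\sV)^{-1}$. By Lemma \ref{lem:V} and a Neumann series, $\|\widetilde\sU-\sU\|_*$ is small.

	We use two facts about the regularized determinant \cite[Chapter 9]{Simon}. The Fredholm series of a bounded kernel $\mathsf T$ on a space of finite measure equals $e^{-\int\mathsf T(x,x)dx}\det_2(\one-\mathsf T)$. For Hilbert--Schmidt operators,
	\begin{equation}\label{eq:det2}
		\det\nolimits_2\bigl((\one-\mathsf S)(\one-\mathsf T)\bigr)=\det\nolimits_2(\one-\mathsf S)\det\nolimits_2(\one-\mathsf T)\,e^{-\tr\mathsf S\mathsf T}.
	\end{equation}
	We have $\one-\sA=(\one+\sV)(\one-\sM)$ with $\sM=(\one-\sU)\sB$. Since $\sV$ is nilpotent and $\sV\sM=\sU\sB$,
	\begin{equation}\label{eq:factor}
		\det(\one-\sA)=\exp\Bigl(-\sum_i\int\sB_{ii}(x,x)\,dx+\tr\sU\sB\Bigr)\det\nolimits_2(\one-\sM).
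	\end{equation}
	The same formula with tildes holds for $\det(\one-\sK)$.

	If $\|\mathsf T_{ij}\|_2\le b\sqrt{m_im_j}$ for all $i,j$, then $\|\mathsf T\|_2\le b\,\mathfrak m$ and $|\tr\mathsf S\mathsf T|\le b\,\mathfrak m\|\mathsf S\|_*$. This applies to $\sB$ with $b=C$ and to $\sE'$ with $b=CD^{-1/10}$. As $\mathfrak m\le\Lambda^{O(1)}$, the exponents in \eqref{eq:factor} for $\sA$ and for $\sK$ differ by a small quantity. For the same reason $\|\widetilde\sM-\sM\|_2$ is small and $\|\sM\|_2\le\Lambda^{O(1)}$.

	Finally, $\one-\widetilde\sM=(\one-\sM)(\one-\mathsf T)$ with
	\begin{equation*}
		\mathsf T=(\one-\sA)^{-1}(\one+\sV)(\widetilde\sM-\sM).
	\end{equation*}
	By Proposition \ref{prop:resolvent}, $\|\mathsf T\|_2$ is small. By \eqref{eq:det2}, the ratio of the two regularized determinants is $\det_2(\one-\mathsf T)e^{-\tr\sM\mathsf T}$, which differs from $1$ by a small quantity. Since $P\le1$, we are done.
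\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}

First consider a set of indices with $\delta$-separated times. Let $\widetilde\Phi(r)$ and $\Phi(r)$ be the joint distribution functions of the $\widetilde Y_i$ and of the $\cA(u_i)$. We claim that
\begin{equation}\label{eq:separated}
	\sup_r|\widetilde\Phi(r)-\Phi(r)|\le3/\Lambda.
\end{equation}
Suppose that all $r_i\ge-\log\Lambda$. By \eqref{eq:tail}, $\widetilde\Phi(r)$ and $\Phi(r)$ differ from $\det(\one-\sK)$ and $\det(\one-\sA)$ by negligible terms. If $\Phi(r)\ge1/\Lambda$, Proposition \ref{prop:det} gives $|\widetilde\Phi(r)-\Phi(r)|\le1/\Lambda$. If $\Phi(r)<1/\Lambda$, raise all the $r_i$ until the continuous function $\Phi$ equals $1/\Lambda$. The previous case and monotonicity then give $\widetilde\Phi(r)\le2/\Lambda$. If instead some $r_i<-\log\Lambda$, apply what we have proved to the single index $i$. It shows that both probabilities are at most $F_{GUE}(-\log\Lambda)+2/\Lambda\le3/\Lambda$. This proves \eqref{eq:separated}.

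Now take the whole set $I$. If some $r_i<-\Lambda/2$, both probabilities in \eqref{eq:main} are $O(1/\Lambda)$ by \eqref{eq:separated} for that index. So assume that all $r_i\ge-\Lambda/2$. Going through $I$ in increasing order, choose greedily a subset $I'$ with $\delta$-separated times. Assign to each $i\in I$ the last index $k(i)\le i$ in $I'$, so that $u_i-u_{k(i)}<\delta$. Put $r_k'=\min\{r_i\colon k(i)=k\}$ and $\eta=C\Lambda^{-2}$ with $C$ large enough. By Lemma \ref{lem:modulus}, outside a negligible event,
\begin{equation*}
	\{\widetilde Y_k\le r_k'-\eta\ \ \forall k\in I'\}\subset\{Y_i\le r_i\ \ \forall i\in I\}\subset\{\widetilde Y_k\le r_k'+\eta\ \ \forall k\in I'\}.
\end{equation*}
By Lemma \ref{lem:airyreg}(a) the same inclusions hold for the Airy process. Using \eqref{eq:separated} for $I'$, we bound the difference in \eqref{eq:main} by $\Phi(r'+\eta)-\Phi(r'-\eta)+C/\Lambda$. By Lemma \ref{lem:airyreg}(b) this is $O(1/\Lambda)$. \qed

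\subsection{Points with a small fluctuation scale}

In the rest of the section $D$ is a free parameter.

\begin{lemma}\label{lem:small}
	Let $t>0$, $N\ge0$, $D\ge3$, and $\dd(t,N)\le D$. For the step configuration,
	\begin{equation*}
		\PP\bigl(h(t,N)<\hh-D^2\bigr)\le Ce^{-cD},\qquad\PP\bigl(h(t,N)>\hh+2D^3\bigr)\le CD^{-c}.
	\end{equation*}
\end{lemma}
\begin{proof}
	The first bound is trivial outside the bulk. In the bulk it follows from \eqref{eq:mgf} with $v=v_0/D$.

	For the second, let $n=\lceil D^3\rceil$, and let $\zeta'>\zeta$ solve $\Psi'(\zeta')+n/(4\zeta')=0$. Give the sites $N+1,\ldots,N+n$ the speed $\zeta'$. This does not affect $h(t,N)$. The point $(t,N+n)$ is in the bulk, and its parameters are $\zeta'$,
	\begin{equation*}
		\hh'\le\hh+n,\qquad\dd'^3=\tfrac n8+\tfrac12\zeta'^2|\Psi''(\zeta')|.
	\end{equation*}
	Recall that $|\Psi''|$ is nonincreasing. If $\zeta'<2\zeta$, the last term is at most $4\dd^3$. If $\zeta'\ge2\zeta$, it is at most $n/4$, because $(\zeta'-\zeta)|\Psi''(\zeta')|\le\Psi'(\zeta)-\Psi'(\zeta')\le n/(4\zeta')$. So $D/2\le\dd'\le2D$. By Theorem \ref{thm:step} with $p=1$, with probability at least $1-CD^{-c}$,
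	\begin{equation*}
		h(t,N)\le h(t,N+n)\le\hh'+D\dd'\le\hh+2D^3.\qedhere
	\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Inequality \eqref{eq:levy} is preserved by averaging, so we may take the initial configuration deterministic. Apply the reflection $(\tau,a)\mapsto(t-\tau,N+1-a)$ to the clocks in \eqref{eq:variational}. It shows that $h(t,N)$ has the law of
\begin{equation}\label{eq:reflected}
	\min_{0\le y\le N}\{h(0,y)+h^*(t,N-y)\},
\end{equation}
where $h^*$ is the height function of the step process with speeds $\xi_N,\xi_{N-1},\ldots,\xi_1$. For this process the point $(t,N-y)$ has parameters $\zeta_y,\hh_y,\dd_y$. The bulk points among these form a down-right path whose Airy times are the $u_y$ in \eqref{eq:hhat}.

Put $D=R^{1/4}$. We may assume that $R$ is large and that $\log(N+1)\le\sqrt D$, since otherwise \eqref{eq:levy} is trivial for suitable $C,c$. Write \eqref{eq:reflected} as $\min(h_+,h_-)$, where $h_+$ is the minimum over the $y$ with $\dd_y\ge D$ (equal to $+\infty$ if there are none), and $h_-$ is the minimum over the other $y$. Split $\widehat h=\min(\widehat h_+,\widehat h_-)$ in the same way. Theorem \ref{thm:step} with $r_y=(h(0,y)+\hh_y-r)/\dd_y$ gives
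\begin{equation}\label{eq:plus}
	\sup_r|\PP(h_+\ge r)-\PP(\widehat h_+\ge r)|\le C\log(N+1)D^{-c}.
\end{equation}

Let $b=\min\{h(0,y)+\hh_y\colon\dd_y<D\}$. The set is nonempty since $\dd_N=0$. Apply the first bound of Lemma \ref{lem:small} to all $y$ with $\dd_y<D$, and the second bound to one $y$ attaining $b$. We get $|h_--b|<R/2$ with probability at least $1-CD^{-c}$. The same holds for $\widehat h_-$ by a union bound on the events $|\cA(u_y)|>D$.

If $r>b-R/2$, it follows that $\PP(h\ge r+R)\le CD^{-c}$. If $r\le b-R/2$, then $\PP(\widehat h_-<r)\le CD^{-c}$, and \eqref{eq:plus} gives
\begin{equation*}
	\PP(h\ge r+R)\le\PP(h_+\ge r)\le\PP(\widehat h\ge r)+C\log(N+1)D^{-c}.
\end{equation*}
The argument is symmetric in $h$ and $\widehat h$, so \eqref{eq:levy} is proved.

Finally, let $q=\max_k\PP(h=k)$. Changing $r$ by $R$ changes $\PP(h\ge r)$ by at most $(R+1)q$. Taking $R=q^{-1/2}$ in \eqref{eq:levy}, with $c\le1$, yields \eqref{eq:kolm}. \qed

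\subsection{Proof of Corollary \ref{cor}}

In this proof constants may depend on the data of the corollary. We have $\zeta_{y_0}=\alpha$ and $\dd^3\asymp N$, so by \eqref{eq:levy} we may replace $h$ by $\widehat h$. With $\Theta_y=\hh_y-\Psi_y(\alpha)$, the variable in question is
\begin{equation}\label{eq:cor}
	\max_{0\le y\le N}\Bigl\{f(x_y)+\frac{\dd_y}{\dd}\cA(u_y)-\frac{\Theta_y}{\dd}+o(1+|x_y|)\Bigr\}.
\end{equation}
We have $\alpha\Psi_y'(\alpha)=-2\dd^2x_y$, and $|\Psi_y''|\le CN$ on $[0,\infty)$. Therefore $\Theta_y\ge c\,\dd x_y^2$ for all $y$. Also $\dd_y\le C\dd$.

Take a small $c_0>0$. If $|y-y_0|>c_0N$, then $|x_y|\ge cN^{1/3}$. These $y$ do not contribute, since $\max_y\cA(u_y)\le\log N$ with probability tending to one. If $|y-y_0|\le c_0N$, then $|\Psi_y''|\asymp N$ on $[\alpha/2,2\alpha]$. Hence $|\log(\zeta_y/\alpha)|\le C|x_y|/\dd$, and $|u_y-u_{y_0}|\le C|x_y|$ by Lemma \ref{lem:geom}. Since $\sup_u\cA(u_{y_0}+u)/(1+|u|)$ is almost surely finite and its law does not depend on $N$, the maximizing $x_y$ in \eqref{eq:cor} is tight.

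For bounded $x_y$ we have $\alpha^2\Psi_y''(z)=-2\dd^3(1+o(1))$ when $z=\alpha+o(1)$. Together with Lemma \ref{lem:geom} this gives
\begin{equation*}
	\dd\log(\zeta_y/\alpha)=-x_y+o(1),\qquad\Theta_y/\dd=x_y^2+o(1),\qquad u_y-u_{y_0}=-x_y+o(1),\qquad\dd_y/\dd\to1.
\end{equation*}
The points $x_y$ become dense in $\RR$. The claim follows from the continuity, stationarity, and reversibility of $\cA$. \qed

\appendix

\section{Failure of the approximation for too many points}\label{app}

Let $\xi_a\equiv1$, let $m$ be a large power of $2$, and take
\begin{equation*}
	t_i=m2^{-i},\qquad N_i=m2^i,\qquad I=\{m+1,\ldots,m+p\},\qquad p=\lceil\exp(m^{7/3})\rceil.
\end{equation*}
Then $1+\zeta_i=2^i$, so $\dd_i^3=m(1-2^{-i})^2$ and $N_i-\hh_i\le2m$. In particular $\log p\sim D^7$ as $m\to\infty$.

The rectangles $[0,t_i]\times(N_{i-1},N_i]$, $i\in I$, are disjoint, and each contains on average $m^2/2$ rings. Divide both sides of such a rectangle into $m^2$ equal parts. Each of the $m^2$ diagonal boxes contains a ring with probability at least $1/(4m^2)$. If all of them do, then $G(t_i,N_i)\ge m^2$, and so $Y_i>r:=m^{5/3}/2$. By independence,
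\begin{equation*}
	\PP(Y_i\le r\ \text{for all }i\in I)\le\bigl(1-(4m^2)^{-m^2}\bigr)^p\to0.
\end{equation*}
On the other hand,
\begin{equation*}
	\PP(\cA(u_i)\le r\ \text{for all }i\in I)\ge1-Cp\,e^{-cm^{5/2}}\to1.
\end{equation*}
Thus $\log(p+1)$ in \eqref{eq:main} cannot be replaced by a function that grows more slowly than every power of $\log p$.

\end{document}
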